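\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rc}{\mathrm{rc}}
\newcommand{\diam}{\mathrm{diam}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the hitting time theorem\\ for rainbow connection number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has rainbow connection number at most $2$ if its edges can be coloured red and
blue so that any two non-adjacent vertices are joined by a path with one edge of each
colour. Heckel and Riordan proved that, with high probability, the random graph process
acquires this property at the very step at which its diameter drops to $2$. We give a
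short proof of their theorem. It uses one uniformly random colouring, one first moment
calculation and one greedy pass.
\end{abstract}

\section{Introduction}

A path in an edge-coloured graph is \emph{rainbow} if no colour is repeated on it.
Following Chartrand, Johns, McKeon and Zhang \cite{CJMZ}, the \emph{rainbow connection
number} $\rc(G)$ is the least number of colours in an edge colouring of $G$ under which
any two vertices are the ends of a rainbow path. Such a path has no more edges than there
are colours, so $\diam(G)\le\rc(G)$. Both parameters are taken to be infinite when $G$ is
disconnected. For background, see the book of Li and Sun \cite{LS}.

Write $\mathcal G(n,q)$ for the random graph on $n$ vertices whose edges appear
independently with probability $q$. An event holds \emph{with high probability (whp)} if
its probability tends to $1$ as $n\to\infty$. Bollob\'as \cite{B} proved that, for a
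constant $c>0$ and $G\sim\mathcal G(n,\sqrt{c\log n/n})$,
\begin{equation}\label{diameter}
 \text{whp } \diam(G)>2 \text{ if } c<2,
 \qquad\text{and}\qquad
 \text{whp } \diam(G)\le 2 \text{ if } c>2.
\end{equation}
Caro, Lev, Roditty, Tuza and Yuster \cite{CLRTY} located the threshold for $\rc(G)\le2$
up to a constant factor, and He and Liang \cite{HL} did the same for $\rc(G)\le r$ with
$r$ fixed. Heckel and Riordan \cite{HR1} then showed that the two parameters agree
around the threshold in (\ref{diameter}).

\begin{theorem}[Heckel and Riordan]\label{static}
If $nq^2=(2+o(1))\log n$, then whp $G\sim\mathcal G(n,q)$ satisfies
$\rc(G)=\diam(G)\in\{2,3\}$.
\end{theorem}

Their main result is sharper. In the \emph{random graph process} $(G_t)$, the edges of
$K_n$ are listed in a uniformly random order, and $G_t$ is the spanning subgraph formed
by the first $t$ of them. Define the \emph{hitting times}
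\[
 \tau_{\mathcal D}=\min\{t:\diam(G_t)\le2\},\qquad
 \tau_{\mathcal R}=\min\{t:\rc(G_t)\le2\}.
\]
Neither parameter increases when an edge is added, and
$\tau_{\mathcal D}\le\tau_{\mathcal R}$ always holds.

\begin{theorem}[Heckel and Riordan]\label{hitting}
With high probability, $\tau_{\mathcal R}=\tau_{\mathcal D}$.
\end{theorem}

The purpose of this note is to give a simpler proof of these theorems. The argument in
\cite{HR1} exposes the graph in two rounds. The first is coloured at random, and the
second is coloured adaptively, so that each vertex ends up in only boundedly many
`dangerous' pairs, those with few rainbow paths. These pairs are then repaired greedily.
Most of the work lies in analysing the adaptive round. We keep the notions of dangerous
and sparse pairs and the idea of greedy repair, but we need no adaptive round and no bound
on the number of dangerous pairs at a vertex.

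The closest earlier argument is in a second paper of Heckel and Riordan \cite{HR2}, on
$\rc(G)\le r$ for $r\ge3$. There a single random colouring is repaired after a first
moment bound on the dangerous pairs whose paths meet those of a given pair. Condition (i)
below is modelled on that bound. Their argument applies in a range where every pair is
joined by $\Omega(\log n)$ independent paths of length $r$, whereas at time
$\tau_{\mathcal D}$ some pair has just one path of length at most $2$. Our observation is
that for $r=2$ a single colouring suffices even then. Pairs with few paths turn out to
face no competition at all for their edges (condition (ii) below), and this follows from
the same count as (i). By trapping $G_{\tau_{\mathcal D}}$ between two binomial random
graphs, we can check both conditions without conditioning on the hitting time.

We need a few definitions. A \emph{pair} is any set of two vertices, adjacent or not, and
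a \emph{link} of a pair is a path of length $2$ joining its two vertices. Note that
distinct links of one pair are edge-disjoint. Let $H\subseteq H^+$ be graphs on the same
vertex set, with the edges of $H$ coloured red and blue. A pair is \emph{dangerous} if it
has at most $8$ rainbow links in $H$, and \emph{sparse} if it has at most $8$ links of any
kind in $H$. Two distinct pairs are \emph{rivals} if some edge lies both on a link of the
first in $H^+$ and on a link of the second in $H^+$.

\begin{definition}\label{good}
We call $(H,H^+)$, with the given colouring of $H$, \emph{good} if
\begin{enumerate}[(i)]
 \item every pair has at most four dangerous rivals, and
 \item no sparse pair has a dangerous rival.
\end{enumerate}
\end{definition}

We apply this to the following graphs. Give the edges $e$ of $K_n$ independent labels
$X_e$, uniform on $[0,1]$, and let $G(q)\sim\mathcal G(n,q)$ be the spanning subgraph
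formed by the edges with $X_e\le q$. For $n$ large, set
\begin{equation}\label{setup}
 p=\sqrt{\frac{1.9\log n}{n}},\qquad H=G(p),\qquad H^+=G(2p).
\end{equation}
Colour an edge $e$ of $H$ red if $X_e\le p/2$, and blue otherwise. The proof now splits
into a probabilistic statement and a deterministic one.

\begin{proposition}\label{random}
For the graphs in (\ref{setup}), with this colouring, whp $(H,H^+)$ is good.
\end{proposition}

\begin{proposition}\label{repair}
If $(H,H^+)$ is good, then every graph $G$ with $H\subseteq G\subseteq H^+$ and
$\diam(G)\le2$ has $\rc(G)\le2$.
\end{proposition}

\section{Proofs}

We first deduce the theorems, and then prove the two propositions. The only outside
result needed for Theorem~\ref{hitting} is (\ref{diameter}).

\subsection{Proofs of Theorems~\ref{static} and \ref{hitting}}

\begin{proof}[Proof of Theorem~\ref{hitting}]
Listing the edges of $K_n$ by increasing label generates the random graph process, and
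each $G(q)$ is one of its graphs. By (\ref{diameter}) with $c=1.9$ and $c=7.6$, whp
$\diam(H)>2$ and $\diam(H^+)\le2$, and hence
$H\subseteq G_{\tau_{\mathcal D}}\subseteq H^+$. Propositions~\ref{random} and
\ref{repair} now give $\rc(G_{\tau_{\mathcal D}})\le2$ whp, that is,
$\tau_{\mathcal R}\le\tau_{\mathcal D}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{static}]
Take $G=G(q)$. This graph occurs in the process, so by Theorem~\ref{hitting}, whp
$\diam(G)\le2$ implies $\rc(G)\le2$. He and Liang \cite{HL} showed that, for some
constant $C$, whp $\rc(G)\le3$ whenever $q\ge C(\log n)^{1/3}n^{-2/3}$, which covers our
$q$. Since whp $G$ is not complete, whp $2\le\diam(G)\le\rc(G)\le3$, and the result
follows.
\end{proof}

\subsection{A bound for sparse and dangerous pairs}

In this subsection and the next, $H$ and $H^+$ are as in (\ref{setup}).

\begin{lemma}\label{tail}
Fix a set $S$ of at most $12$ vertices and a list of $a+b\ge1$ distinct pairs contained
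in $S$. Conditional on the labels of the edges inside $S$, the probability that the first
$a$ pairs are sparse and the remaining $b$ are dangerous is at most
$n^{-1.9a-0.95b+o(1)}$, uniformly in $S$, the list and these labels.
\end{lemma}

\begin{proof}
Call a vertex $z\notin S$ \emph{useful} if, in $H$, it is the middle vertex of a link of
one of the first $a$ pairs, or of a rainbow link of one of the remaining $b$. This is a
union of $a$ events of probability $p^2$ and $b$ events of probability $p^2/2$. The pairs
are distinct, so any two of these events together require three or more specified edges
to lie in $H$. By inclusion--exclusion, $z$ is useful with probability
$\rho=(a+b/2)p^2+O(p^3)$, and so
\[
 n\rho=(1.9a+0.95b)\log n+o(1).
\]
Whether $z$ is useful depends only on the labels of the edges from $z$ to $S$. Hence the
number of useful vertices is independent of the labels inside $S$, and is binomial with
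parameters $n-|S|$ and $\rho$. On the event in the lemma it is at most $m=8(a+b)=O(1)$,
which has probability at most
\[
 \sum_{j=0}^{m}(n\rho)^j(1-\rho)^{n-12-m}
 =O\bigl((\log n)^m e^{-n\rho}\bigr)=n^{-1.9a-0.95b+o(1)}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{random}}

For $k\in\{1,5\}$, a \emph{$k$-configuration} consists of distinct pairs
$P,Q_1,\dots,Q_k$ together with paths $A_1,B_1,\dots,A_k,B_k$ in $K_n$ such that, for
each $i$, the path $A_i$ is a link of $P$, the path $B_i$ is a link of $Q_i$, and $A_i$
and $B_i$ share an edge. Any further overlaps are allowed; in particular, the $A_i$ need
not be distinct. The configuration is \emph{present} if all its paths lie in $H^+$.

Build a configuration by choosing $P$ and then the paths in the order listed. Each path
has at most one \emph{new} vertex, meaning one not chosen before: the ends of $A_i$ are
in $P$, and $B_i$ has two vertices on $A_i$. So there are at most $2+2k\le12$ vertices in
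all. Suppose that exactly $s$ of the $A_i$ and $t$ of the $B_i$ have a new vertex. There
are $O(n^{2+s+t})$ such configurations. Each has at least $2s+t$ distinct edges, because
a new vertex brings two new edges on $A_i$, where it is the middle vertex, and at least
one on $B_i$. Thus the expected number of present $k$-configurations is at most
\begin{equation}\label{count}
 \sum_{s,t=0}^{k}O\bigl(n^{2+s+t}(2p)^{2s+t}\bigr)
 =O\bigl(n^2(np^2)^k(np)^k\bigr)=n^{2+k/2+o(1)}.
\end{equation}

Whether a configuration is present depends only on the labels inside its vertex set $S$,
so Lemma~\ref{tail} applies conditional on its being present. If condition (i) of
Definition~\ref{good} fails, then some $5$-configuration is present with
$Q_1,\dots,Q_5$ dangerous. By (\ref{count}) and Lemma~\ref{tail} with $(a,b)=(0,5)$, this
has probability at most
\[
 n^{4.5-4.75+o(1)}=o(1).
\]
If condition (ii) fails, then some $1$-configuration is present with $P$ sparse and $Q_1$
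dangerous. Taking $(a,b)=(1,1)$, this has probability at most
\[
 n^{2.5-2.85+o(1)}=o(1).
\]
So whp both conditions hold.\qed

\subsection{Proof of Proposition~\ref{repair}}

Go through the dangerous pairs that are non-adjacent in $G$, in any order. For each we
shall select one link in $G$ that is edge-disjoint from all links selected earlier.

At any stage, and for any pair $P$, call a link of $P$ in $G$ \emph{blocked} if it shares
an edge with a link selected for another pair. Since $G\subseteq H^+$, that other pair is
a dangerous rival of $P$. By (i) there are at most four such rivals, and their selected
links contain at most eight edges in total. Each edge lies on at most one link of $P$, so
\begin{equation}\label{blocked}
 \text{every pair has at most $8$ blocked links.}
\end{equation}
Moreover, by (ii), a sparse pair has no blocked links.

Now suppose it is the turn of $P$. If $P$ is sparse, select any of its links in $G$; there
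is one because $\diam(G)\le2$. Otherwise $P$ has at least $9$ links in $H\subseteq G$,
and by (\ref{blocked}) we can select one that is not blocked.

When the selection is complete, give each selected link one red and one blue edge, which
is possible as these links are edge-disjoint. Let all other edges of $H$ keep their
colours, and colour the rest of $G$ arbitrarily. A pair that is adjacent in $G$ is joined
by a rainbow path of length $1$. A non-adjacent dangerous pair has its selected link. Any
other pair had at least $9$ rainbow links in $H$. By (\ref{blocked}), one of them contains
no edge of a selected link, and so is still rainbow. Hence $\rc(G)\le2$.\qed

\end{document}
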